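\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\NS}{{\mathbb{S}}}
\newcommand{\SV}{{\mathcal{V}}}
\newcommand{\SU}{{\mathcal{U}}}
\newcommand{\Op}{{\mathcal{O}p}}
\newcommand{\id}{{\operatorname{id}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Wrinkled embeddings of higher order via staircases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\'A. del Pino and L. Toussaint proved that a homotopy of the $r$-jet of a submanifold can be followed, up to a small error, by topological embeddings whose only singularities are zig-zags. The case $r=1$ goes back to Y. Eliashberg and N. Mishachev. We give a short proof, with parameters, that uses only elementary differential topology. It needs no triangulation and does not invoke the holonomic approximation theorem.

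The key observation is that an average of staircase functions approximates any formal section by a holonomic one, outside finitely many small disjoint cells. New singularities are placed inside the cells and old ones are pushed out of them.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Wrinkled embeddings}

Let $X$ be a submanifold of $Y$, and suppose that its tangent planes are made to rotate while its points stay put. Usually no isotopy of $X$ follows this rotation, even approximately. Eliashberg and Mishachev \cite{EMemb} discovered that it can be followed once $X$ is allowed to develop cuspidal edges. Spring \cite{Sp} obtained a non-parametric version by convex integration. Del Pino and Toussaint then treated jets of every order:

\begin{theorem}[{\cite[Theorem 1.1]{PT}}] \label{thm:introEmb}
Every homotopy of the $r$-jet of a submanifold is approximated by the $r$-jets of a homotopy of topological embeddings whose singularities are zig-zags, together with their births and deaths. This holds in families, and relative to a closed set on which the homotopy is stationary.
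\end{theorem}

The purpose of this paper is to give a simpler proof. The precise statements are Theorem \ref{thm:main} and Corollary \ref{cor:main}. The singularities are exactly those of \cite{PT}, with cylinder base, and $X$ need not be compact. The wording of the relative clause in \cite{PT} has to be interpreted with some care; see Remark \ref{rem:relative}.

\subsection{Holonomic approximation by multi-sections}

The counterpart for sections of a bundle is proven along the way, as Theorem \ref{thm:multi}:

\begin{theorem}[{\cite[Theorem 1.2]{PT}}] \label{thm:introSec}
Every formal section of a jet bundle over a closed manifold is approximated by the $r$-jet of a topologically embedded multi-section with zig-zags. This holds parametrically and relatively.
\end{theorem}

In \cite{PT}, Theorem \ref{thm:introSec} is proven by triangulating, putting the triangulation in general position with Thurston's jiggling lemma \cite{Th}, and applying the holonomic approximation theorem \cite{EMbook} along the skeleton. The top cells are filled with zig-zags, whose births are arranged by a further induction. Theorem \ref{thm:introEmb} follows by cutting the homotopy into graphical steps. In each step holonomic approximation is applied twice more, first along the locus where zig-zags are born and then along the cusps.

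\subsection{Holonomic approximation away from cells}

We replace the triangulation, the jiggling and all three applications of holonomic approximation by one elementary statement, Proposition \ref{prop:cells}: \emph{a formal section is approximated by a holonomic one outside finitely many small disjoint cells.}

The reason is the following. A coordinate function is close to a staircase, whose derivative vanishes except at its steps. Take one staircase in each box of a fine cover, with no two steps at the same level, and average them with a partition of unity. The average is nearly flat outside the steps, and the steps are now small and disjoint. Taylor polynomials centred at these flattened coordinates give the desired section.

Theorem \ref{thm:introSec} follows by putting a stack of zig-zags, all born at once, in each cell. For Theorem \ref{thm:introEmb} we must also deal with singularities created earlier. We push them out of the cells and then contract the normal direction. The contraction forces their jets towards the desired ones whatever their type, so cusps and births are treated together.

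\subsection{Relation to earlier work}

The outer scheme of the proof is that of \cite{EMemb} and \cite{PT}: reduce to graphical steps, correct the jets along the singular locus using an auxiliary submanifold through it, and then correct the smooth part. From \cite{PT} we also take the use of stacked zig-zags as bump functions, the shift that makes two sections disjoint before they are joined, and the remark that births can be hidden by vertical scaling.

Placing steps at distinct levels in overlapping boxes is an idea from \cite[Section 2.7]{EMemb}, close to the chopping of wrinkles in \cite{EMwrin}. Centring Taylor polynomials at a slowly varying point is the classical mechanism of holonomic approximation; see \cite[Section 3.2]{AGsurvey}. Wrinkles are also flattened in the normal direction in \cite{AG}. Our contribution is Proposition \ref{prop:cells} and the way in which it reduces the remaining steps to explicit flows and formulas.

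Multi-valued approximations with other singularities are constructed in \cite{FPT} and \cite{CEM}. Holonomic approximation for $1$-jets is derived from convex integration in \cite{MT}. None of the works cited is used in our proofs. We do not revisit the surgeries in the appendices of \cite{PT}.

\subsection{Organisation of the paper}

Section \ref{sec:prelim} fixes notation and describes the singularities. Section \ref{sec:cells} contains the staircase construction. Theorem \ref{thm:introSec} is proven in Section \ref{sec:multi} and Theorem \ref{thm:introEmb} in Section \ref{sec:emb}.

\section{Jets and zig-zags} \label{sec:prelim}

We set up the parametric language in Subsection \ref{ssec:families}. The singularities all come from one family of plane curves, which we study in Subsection \ref{ssec:model} and use in Subsection \ref{ssec:wrinkled}.

\subsection{Families and their jets} \label{ssec:families}

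Fix integers $n,\ell,r \geq 1$ and a parameter manifold $P$, without boundary, of dimension $d \geq 0$. A \textbf{family} is a manifold $W$ with a submersion to $P$ whose fibres have dimension $n$. Maps between manifolds over $P$ are always fibred. Derivatives, jets and tangent planes are always taken along the fibres, so \emph{no estimate involves a derivative in the parameter}. Sizes are measured with auxiliary metrics, and $\Op(A)$ is an unspecified neighbourhood of $A$.

If $E \to W$ is a vector bundle of rank $\ell$, we write $J^r(E) \to W$ for the vector bundle of $r$-jets of its sections. A \textbf{formal section} is a continuous section $\sigma$ of $J^r(E)$. Its part of order zero is $\sigma^0$.

Let $Y$ be a manifold of dimension $n+\ell$, and let $J^r(Y,n) \to Y$ be the bundle of $r$-jets of $n$-dimensional submanifolds. A \textbf{lift} of $f: W \to P \times Y$ is a continuous map $G: W \to J^r(Y,n)$ covering the $Y$-component of $f$. It determines a field of $n$-planes $TG$ along $f$. If $E \to B$ is a tubular neighbourhood of a family of submanifolds $B \subset P \times Y$, the jets transverse to its fibres form $J^r(E)$.

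Lifts can be adjusted in two standard ways. By parallel transport, a lift of $f$ gives a nearby lift of any $C^0$-close map $f'$, unchanged where $f'=f$. Secondly, if two lifts of the same map are close on a compact set, a small change of the first one near that set makes them agree around it.

\subsection{The model curve} \label{ssec:model}

Put $z(t)=t$ if $r$ is even and $z(t)=t^2$ if $r$ is odd. For $a,t \in \R$ and $0 \leq i \leq r$ define
\[ x(a,t) = \frac{t^3}{3}+at, \qquad y_i(a,t) = \frac{1}{(r-i)!}\int_0^t \big(x(a,t)-x(a,s)\big)^{r-i} z'(s)\,ds. \]
Then $y_r=z$, every $y_i$ vanishes at $t=0$, and $\partial_t y_i = y_{i+1}\,\partial_t x$ for $i<r$. Hence the plane curve $t \mapsto (x,y_0)$ has the smooth $r$-jet $(x,y_0,\dots,y_r)$. It is a graph for $a>0$ and has two cusps for $a<0$. Its singular points are given by $a=-t^2$. This is the curve from which the zig-zags of \cite[Section 8.1]{PT} are built.

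\begin{lemma} \label{lem:model}
The model curve has the following properties.
\begin{itemize}
\item[a.] If $t_1<t_2$ and $x(a,t_1)=x(a,t_2)$, then $y_0(a,t_1)<y_0(a,t_2)$.
\item[b.] For every $\delta>0$ there is a smooth function $u(a,x)$ such that $u=y_0$ and $|\partial_xu-y_1|<\delta$ at all singular points.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Let $c$ be the common value of $x$. The difference in height is $\frac{1}{r!}\int_{t_1}^{t_2}(c-x)^r z'\,dt$, which is positive if $r$ is even. If $r$ is odd then $z'=\partial_t^2x$, and integration by parts turns the integral into $r\int_{t_1}^{t_2}(c-x)^{r-1}(\partial_tx)^2\,dt>0$.

(b) Give $t$ weight $1$ and $a$ weight $2$. The polynomial $y_0$ is homogeneous of weight $3r+1$ for $r$ even and $3r+2$ for $r$ odd. In both cases the weight is $2k+3$ with $k \geq 1$, and $y_1$ has weight $2k$. At the singular points $x=-2t^3/3$, so there
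\[ 9x^2=-4a^3, \qquad y_0=c\,a^kx, \qquad y_1=c'a^k \]
for some constants $c,c'$. Let $\chi: \R \to [0,1]$ vanish near $0$ and equal $1$ outside a small neighbourhood of $0$. Set
\[ u(a,x) = a^kx\left(c-\frac{c'-c}{2}\,\chi(a)\Big(1+\frac{9x^2}{4a^3}\Big)\right). \]
At the singular points $u=y_0$ and $\partial_xu-y_1=(1-\chi(a))(c-c')a^k$, which is as small as we wish.
\end{proof}

\subsection{Wrinkled families} \label{ssec:wrinkled}

Let $\rho: \R^d \to [-1,1]$ have $0$ as a regular value, with $\{\rho \leq 0\}$ a closed ball. If $d=0$ we take $\rho=-1$. The \textbf{model wrinkle} is the map
\begin{align*}
\R^d \times \NS^{n-1} \times \R \quad\longrightarrow\quad & \R^d \times \NS^{n-1} \times \R \times \R^\ell \\
(p,\omega,t) \quad\mapsto\quad & \big(p,\ \omega,\ x(\rho(p),t),\ (y_0(\rho(p),t),0,\dots,0)\big).
\end{align*}
Its \textbf{membrane} is $A=\{t^2+\rho(p) \leq 0\}$ and its singular locus is $\partial A$. In the terminology of \cite{PT}, it is a zig-zag wrinkle with cylinder base.

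\begin{definition}
A \textbf{wrinkled family} is a smooth map $f: W \to P \times Y$, together with a locally finite collection of membranes $A_i \subset W$ with disjoint boundaries, such that:
\begin{itemize}
\item $f$ is a topological embedding, and an immersion outside $\bigcup_i \partial A_i$.
\item For each $i$, a fibred diffeomorphism of $\Op(A_i)$ identifies $A_i$ with the membrane of a model wrinkle. Together with a fibred diffeomorphism of $\Op(f(\partial A_i))$, it conjugates $f$ to that model near $\partial A_i$.
\end{itemize}
\end{definition}

As in \cite{EMemb,PT}, membranes may be nested. The $r$-jet of $f$ extends across the singularities to a smooth lift $j^rf$, whose plane field we denote by $Tf$. Composing $f$ with a fibred diffeomorphism of $P \times Y$ gives a wrinkled family with the same membranes.

\begin{definition}
A \textbf{wrinkled multi-section} of $E \to W$ is a wrinkled family $f: W \to E$ such that $Tf$ is transverse to the fibres of $E$, the membranes are disjoint, and each conjugation to the model holds near the whole membrane and respects the bundle projections.
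\end{definition}

If the parameter space has boundary or corners, we extend the data to a slightly larger open manifold, work there, and restrict. Wrinkles may then be cut by the boundary, as happens to those still alive at the end of a homotopy.

\section{Holonomic approximation away from cells} \label{sec:cells}

The main result of this section is stated in Subsection \ref{ssec:cellsStatement}. We treat a single coordinate function in Subsection \ref{ssec:staircases}, and show in Subsection \ref{ssec:pushing} how to keep the cells disjoint when this is repeated.

\subsection{The statement} \label{ssec:cellsStatement}

\begin{definition}
A \textbf{cell} is an open set $Q \subset W$ with fibred coordinates $(p,q): Q \cong \R^d \times \R^n$. Its \textbf{axis} is $\{q=0\}$. A set $S \subset W$ is \textbf{thin} if it is closed and nowhere dense in every fibre. A compact set is \textbf{$(\delta,S)$-cellular} if it is covered by finitely many disjoint cells, of diameter less than $\delta$, whose axes miss $S$.
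\end{definition}

\begin{proposition} \label{prop:cells}
Let $\sigma$ be a compactly supported formal section of $E \to W$, let $S$ be thin, and let $\varepsilon>0$. There are a compactly supported section $h$ and an $(\varepsilon,S)$-cellular set $Z$ such that
\[ |h-\sigma^0|<\varepsilon \ \text{ on } W, \qquad |j^rh-\sigma|<\varepsilon \ \text{ on } W \setminus Z. \]
\end{proposition}

\subsection{Averaging staircases} \label{ssec:staircases}

\begin{lemma} \label{lem:staircase}
Let $D$ be a compact subset of a cell and $q_i$ one of the fibre coordinates. Let $S$ be thin and $\delta>0$. There are a smooth function $\xi$ and a $(\delta,S)$-cellular set $Z$ such that $|\xi-q_i|<\delta$ on $D$, and the derivatives of $\xi$ of orders $1,\dots,r$ are smaller than $\delta$ on $D \setminus Z$.
\end{lemma}
\begin{proof}
We may assume that $i=n$ and $D=D_1 \times D_2 \subset \R^d \times \R^n$. Cover $D_2$ by finitely many small open boxes $H_\alpha \times I_\alpha \subset \R^{n-1} \times \R$. Choose functions $\varphi_\alpha \geq 0$, compactly supported in the boxes, with sum $1$ near $D_2$. After this, fix a small $\lambda>0$.

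Let $p \in D_1$. Since $S$ is thin, we can mark in each box finitely many points $q$ with $(p,q) \notin S$, whose last coordinates cut $I_\alpha$ into intervals shorter than $\lambda$. These conditions persist for nearby parameters and under small displacements of the marked points. We may therefore cover $D_1$ by finitely many small open balls $P_\beta$, each with one marking that is valid on all of $P_\beta$. We may also arrange that the last coordinates of all the marked points, for all $\alpha$ and $\beta$, are distinct. Surround these numbers by tiny disjoint open intervals, which we call steps. Let $\psi_\beta \geq 0$ be compactly supported in $P_\beta$, with sum $1$ on $D_1$.

Choose smooth staircases $\theta_{\alpha\beta}: I_\alpha \to \R$ with $|\theta_{\alpha\beta}(s)-s|<2\lambda$, such that $\theta'_{\alpha\beta}$ is compactly supported in the steps belonging to $(\alpha,\beta)$. Define
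\[ \xi(p,q) = \sum_{\alpha,\beta} \psi_\beta(p)\,\varphi_\alpha(q)\,\theta_{\alpha\beta}(q_n), \qquad Z = \bigcup_{\alpha,\beta} \supp(\psi_\beta\varphi_\alpha) \cap \{q_n \in \supp\theta'_{\alpha\beta}\}. \]
The set $Z$ is covered by the cells $P_\beta \times H_\alpha \times I$, where $I$ is a step belonging to $(\alpha,\beta)$. These are small, and they are disjoint because the steps are. As axis we take $P_\beta$ times the marked point. Thus $Z$ is $(\delta,S)$-cellular.

On $D$ we have $|\xi-q_n|<2\lambda$. Near a point outside $Z$, each term of $\xi$ either vanishes or has $\theta_{\alpha\beta}$ constant. For a multi-index $J \neq 0$ we have $\sum_\alpha \partial^J\varphi_\alpha=0$ on $D_2$. Hence, on $D \setminus Z$,
\[ |\partial^J\xi| = \Big|\sum_{\alpha,\beta} \psi_\beta\,\partial^J\varphi_\alpha \cdot \big(\theta_{\alpha\beta}(q_n)-q_n\big)\Big| \leq 2\lambda\sum_\alpha|\partial^J\varphi_\alpha|. \]
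The $\varphi_\alpha$ were chosen before $\lambda$, so this is smaller than $\delta$ for $\lambda$ small and $|J| \leq r$.
\end{proof}

\subsection{Pushing out of cells} \label{ssec:pushing}

\begin{lemma} \label{lem:push}
Let $Q$ be a cell whose axis misses the closed set $S$, and let $Z \subset Q$ be compact. There is a fibred flow, compactly supported in $Q$, whose time-one map $\phi$ satisfies $\phi(S) \cap Z=\emptyset$.
\end{lemma}
\begin{proof}
Cut off the radial field $\sum_i q_i\partial_{q_i}$ outside a set $\{|p|,|q| \leq R\}$ containing $Z$. Flowing backwards for a long time brings $Z$ arbitrarily close to a compact piece of the axis, and therefore off $S$. Now rescale time.
\end{proof}

\begin{lemma} \label{lem:union}
Let $S$ be thin and let $Z$ be $(\delta,S)$-cellular. There are $\delta'>0$ and a thin set $S'$ such that $Z \cup Z'$ is $(\delta,S)$-cellular whenever $Z'$ is $(\delta',S')$-cellular.
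\end{lemma}
\begin{proof}
In each cell $Q$ of $Z$ choose a round ball $O=\{|p|^2+|q|^2<R^2\}$ containing $Z \cap Q$. It is itself a cell, its axis lies in that of $Q$, and $\partial O$ is thin. Let $S'$ be the union of $S$ and the spheres $\partial O$.

Given $Z'$, choose in each of its cells a round ball $O'$ in the same way. Lemma \ref{lem:push}, applied in each of these cells, gives a fibred diffeomorphism $\phi$ such that $\phi(S')$ misses every $O'$. It moves points by less than $\delta'$. So if $\delta' \leq \delta$ is small, in terms of $S$, $Z$ and the balls $O$ only, then each cell $\phi(O)$ lies in $Q$, contains $Z \cap Q$, and has its axis disjoint from $S$.

Every $O'$ is connected and misses the spheres $\phi(\partial O)$. Hence it is either contained in some $\phi(O)$ or disjoint from all of them. The cells $\phi(O)$ and the $O'$ of the second kind form the required cover.
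\end{proof}

\subsection{Proof of Proposition \ref{prop:cells}}

We may assume that $\sigma$ is smooth. Using a partition of unity, write it as a finite sum of formal sections, each compactly supported in a cell over which $E$ is trivialised.

Consider one summand, with components $\sigma_J$, $|J| \leq r$, and let $D$ be a compact neighbourhood of its support in the cell. Apply Lemma \ref{lem:staircase} to each of $q_1,\dots,q_n$. This gives a map $\xi=(\xi_1,\dots,\xi_n)$, at which we centre the Taylor polynomial prescribed by the summand:
\[ h(p,q) = \sum_{|J| \leq r} \sigma_J\big(p,\xi(p,q)\big)\,\frac{(q-\xi(p,q))^J}{J!}. \]
For small $\delta$ this vanishes near $\partial D$, so it extends from $D$ by zero. Since $\xi-q=O(\delta)$, we have $h=\sigma_0+O(\delta)$ everywhere. In $\partial^Jh$, the terms in which $\xi$ is not differentiated add up to $\sigma_J+O(\delta)$. The other terms are $O(\delta)$ outside the $n$ cellular sets. The implied constants depend only on the summand and on $D$.

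Add the sections obtained from all the summands. We have used Lemma \ref{lem:staircase} finitely many times, and we are free to decrease $\delta$ and enlarge $S$ from one use to the next. By Lemma \ref{lem:union}, we can do this so that the union $Z$ of all the cellular sets is $(\varepsilon,S)$-cellular. \hfill$\Box$

\begin{remark}
By Lemma \ref{lem:push}, a $C^0$-small isotopy moves $S$ off $Z$. This recovers holonomic approximation near a perturbed copy of $S$, for any thin set in place of a polyhedron. \hfill$\triangle$
\end{remark}

\section{Holonomic approximation by multi-sections} \label{sec:multi}

We now fill the cells. The result is stated in Subsection \ref{ssec:multiStatement}. Its only further ingredient is the multi-valued bump function of Subsection \ref{ssec:bump}.

\subsection{The statement} \label{ssec:multiStatement}

\begin{theorem} \label{thm:multi}
Let $\sigma$ be a compactly supported formal section of $E \to W$ and let $\varepsilon>0$. There is a wrinkled multi-section $f: W \to E$ with $\dist(j^rf,\sigma)<\varepsilon$. It equals the zero section outside a compact set, and its membranes have diameter less than $\varepsilon$.
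\end{theorem}

This contains Theorem \ref{thm:introSec}. Indeed, consider a compact family of smooth formal sections of a fibre bundle over a closed manifold, holonomic near a closed set $L$. Let $E$ be a fibrewise tubular neighbourhood of the underlying family of sections. The formal section of $E$ so obtained vanishes near $L$, and we apply the theorem over the complement of $L$.

\subsection{A flat bump function} \label{ssec:bump}

\begin{lemma} \label{lem:bump}
Let $R,\delta>0$. There is a wrinkled multi-section $\tau$ of the trivial line bundle over $\R^d \times \R^n$, with values in $[0,1]$, such that:
\begin{itemize}
\item $\tau$ is the zero section outside $\{|p|,|q| \leq R+3\}$.
\item Over $\{|p|,|q| \leq R\}$, the only sheet of $\tau$ is the constant $1$.
\item The components of $j^r\tau$ of orders $1,\dots,r$ are smaller than $\delta$.
\end{itemize}
\end{lemma}
\begin{proof}
We stack copies of the model curve, for $a \in [-1,1]$, and then scale the stack down.

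\emph{The pieces.} Fix $\kappa>0$ such that $|\kappa y_0|<1/2$ whenever $|a| \leq 1$ and $|x| \leq 2$. Put $m(a)=\frac23\max(-a,0)^{3/2}$. The curve $t \mapsto (x,\kappa y_0)$ has a middle part $t^2 \leq \max(-a,0)$. This is preceded by the graph of a function $g^-(a,x)$ over $x<m(a)$, and followed by the graph of a function $g^+(a,x)$ over $x>-m(a)$.

Take a large integer $N$ and numbers $-\frac1{10}<c_0<\dots<c_N<\frac1{10}$. For $0<i<N$, the $i$-th copy of the curve is its translate by $(c_i,i)$. Its outer branches are $g_i^\pm(a,x)=i+g^\pm(a,x-c_i)$. The copies numbered $0$ and $N$ are the horizontal lines $g_0^+=0$ and $g_N^-=N$.

\emph{The stack.} Let $b(x)$ rise from $0$ to $1$ within $[-\frac13,\frac13]$, and let $b_i^0(x)$ do so within a compact subinterval of $(c_i,c_{i+1})$. Put $b_i=\chi(a)b+(1-\chi(a))b_i^0$, where the cut-off $\chi$ is $1$ for $a \leq -0.9$ and $0$ for $a \geq -0.8$. Since $m(-0.8)>\frac13+\frac1{10}$, the function $b_i$ rises inside the common domain of $g_i^+$ and $g_{i+1}^-$. Over this domain take the graph of
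\[ (1-b_i)\,g_i^+ + b_i\,g_{i+1}^-, \qquad 0 \leq i<N. \]
These graphs join the middle parts of the copies into a single curve $\Gamma_a$, which agrees with the $i$-th copy near its middle part. It has height $0$ for $x \leq -1$ and height $N$ for $x \geq 1$, and it is a graph for $a>0$. Parametrise it by $t \in \R$, smoothly in $a$, so that $x=t$ when $|t| \geq 1$ or $a \geq 1/2$.

The curve $\Gamma_a$ is embedded. Indeed, fix $x \in [-1,1]$ and list the points of all the copies over $x$, ordered first by $i$ and then along each copy. Their heights increase strictly, by Lemma \ref{lem:model}(a) and the choice of $\kappa$. Each joining graph replaces two consecutive points of the list by one point between them, so the heights on $\Gamma_a$ remain distinct. They lie in $[0,N]$.

\emph{Scaling.} For $a \leq -0.9$ we have $b_i=b$, so the derivatives of $\Gamma_a$ of orders $1,\dots,r$ are bounded independently of $N$. Multiply the height by $\mu(a)/N$, where $\mu: [-1,1] \to [0,1]$ satisfies $\mu(-1)=1$, is positive for $a \leq 1/2$, and vanishes near $1$. All these derivatives become as small as we wish if we first take $N$ large and then take $\mu$ small on $[-0.9,1]$.

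Finally, substitute $x=R+2-|q|$ and $a=\rho(p)$, keeping $\omega=q/|q|$ fixed. Here $\rho$ is radial, equals $-1$ for $|p| \leq R$ and $1$ for $|p| \geq R+1$, and has positive radial derivative in between. Over $|q| \leq R+1$ the result is the section $\mu(\rho(p))$, so it is smooth at $q=0$. The substitution changes the bounds by a factor depending only on $R$, $n$ and $r$. Near each of its $N-1$ membranes, $\tau$ is the model wrinkle up to a translation in $x$ and an affine change of height.
\end{proof}

\subsection{Proof of Theorem \ref{thm:multi}}

We work over a relatively compact open neighbourhood of $\supp\sigma$. Each point of its closure has a neighbourhood carrying a section $g$ with $|j^rg-\sigma|<\varepsilon$ and $g \neq \sigma^0$ everywhere. By compactness there is $\eta \in (0,\varepsilon)$ such that every open set of diameter less than $\eta$ carries a section $g$ with
\[ |j^rg-\sigma|<\varepsilon, \qquad |g-\sigma^0|>\eta. \]
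Apply Proposition \ref{prop:cells}, with $\eta$ in place of $\varepsilon$ and $S=\emptyset$, to obtain $h$ and $Z$. Outside the cells covering $Z$ we let $f$ be $h$.

Let $Q$ be one of the cells and let $g$ be as above. The section $g-h$ has no zeros on $Q$, so it is the first vector of a frame of $E|_Q$. Choose $R$ with $Z \cap Q \subset \{|p|,|q|<R\}$, and let $\tau$ be given by Lemma \ref{lem:bump}. On $Q$ we set
\[ f = h+\tau \cdot (g-h). \]
This is the image of $(\tau,0,\dots,0)$ under a bundle diffeomorphism, so it is a wrinkled multi-section. It agrees with $h$ outside a compact subset of $Q$ that does not depend on $\delta$. By the Leibniz rule, on every sheet
\[ j^rf = (1-\tau)\,j^rh+\tau\,j^rg+O(\delta). \]
Over $Z$ we have $\tau=1$. Elsewhere, both $j^rh$ and $j^rg$ are $\varepsilon$-close to $\sigma$. Hence, for $\delta$ small, $j^rf(w)$ is $2\varepsilon$-close to the value of $\sigma$ at the base point of $f(w)$. This base point is within $\varepsilon$ of $w$. Since $\sigma$ is uniformly continuous and $\varepsilon$ is arbitrary, the theorem follows. \hfill$\Box$

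\section{Holonomic approximation for submanifolds} \label{sec:emb}

The main theorem is stated in Subsection \ref{ssec:mainStatement}. We carry out one graphical step in Subsection \ref{ssec:step} and iterate it in Subsection \ref{ssec:mainProof}.

\subsection{Statement of the theorem} \label{ssec:mainStatement}

It is convenient to count time among the parameters and to approximate only the end of a homotopy.

\begin{theorem} \label{thm:main}
Let $\iota: W \to P \times Y$ be the inclusion of a family of submanifolds. Let $(F_s)_{s \in [0,1]}$ be a homotopy of lifts of $\iota$, with $F_0=j^r\iota$, that is stationary on a closed set $C \subset W$. For every continuous $\varepsilon: W \to (0,\infty)$ there is a wrinkled family $f: W \to P \times Y$ such that
\[ \dist(j^rf,F_1)<\varepsilon, \qquad f=\iota \ \text{ on } \Op(C). \]
\end{theorem}

We deduce the form given in \cite[Theorems 9.6 and 9.8, Corollary 9.9]{PT}:

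\begin{corollary} \label{cor:main}
Let $X=(X_k)_{k \in K}$ be a family of $n$-dimensional submanifolds of $Y$. Let $F_{k,s}: X_k \to J^r(Y,n)$, $s \in [0,1]$, be a family of homotopies that lift the inclusions and start at $j^rX_k$. For every $\varepsilon>0$ there is a wrinkled family $f_{k,s}: X_k \to Y$ such that $f_{k,0}$ is the inclusion and $\dist(j^rf_{k,s},F_{k,s})<\varepsilon$. All its wrinkles have cylinder base.

Suppose moreover that $L \subset [0,1] \times X$ is closed and that, for every $(s,k,w) \in L$, the jet $F_{k,s'}(w)$ is constant for $s' \in [0,s]$. Then $f$ can be taken to be the inclusion near $L$.
\end{corollary}
\begin{proof}
Extend $F_{k,s}$ to $s \in \R$, constantly on either side of $[0,1]$. Apply Theorem \ref{thm:main} with $P=\R \times K$, $W=\R \times X$, $C=\{s \leq 0\} \cup L$, and the homotopy $\lambda \mapsto F_{k,\lambda s}$, $\lambda \in [0,1]$.
\end{proof}

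\begin{remark} \label{rem:relative}
The hypothesis on $L$ holds when $L=[0,1] \times L'$ and $F$ is holonomic there, which is the relative setting of \cite{EMemb}. More generally, by Theorem \ref{thm:main} it suffices that $F$ be homotopic to the holonomic lift relative to $L \cup \{s=0\}$.

The relative clause in \cite{PT} only asks that $F$ be holonomic near $L$. Read literally, that is not enough. Let $X$ be the unit circle in $\R^2$, let $r=1$, and let $F_s$ rotate each tangent line by $\pi\min(2s,1)$. Then $F$ is holonomic near $L=\{1\} \times X$. Suppose that the singularities of a good approximation $f$ missed $L$. Its membranes would be discs in $(0,1) \times X$, so some path from $s=0$ to $s=1$ would avoid them. Along this path the velocity of $f_s$ turns by about $\pi$ relative to the circle. Thus the immersion $f_1$ would run around the circle backwards, which is impossible for a map $C^0$-close to the inclusion. \hfill$\triangle$
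\end{remark}

\subsection{The graphical step} \label{ssec:step}

A jet is \textbf{graphical} over another jet at the same point if its plane is transverse to the orthogonal complement of the plane of the other.

\begin{proposition} \label{prop:step}
Let $f$ be a wrinkled family. Let $G$ be a lift of $f$ that is everywhere graphical over $j^rf$ and equals $j^rf$ outside a compact set $D$. Let $U$ be an open set containing $D$ and every $\partial A_i$ that meets $D$.

For every $\varepsilon>0$ there is a wrinkled family $f'$, equal to $f$ outside a compact subset of $U$, with $\dist(j^rf',G)<\varepsilon$. Its membranes are those of $f$ and finitely many new ones, which lie in $U$ and have diameter less than $\varepsilon$.
\end{proposition}

The proof first corrects the jets along the singular locus by an ambient diffeomorphism. This may ruin the jets nearby. That is harmless as long as transversality is kept, because Theorem \ref{thm:multi} has no smallness hypothesis.

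\subsubsection{Coordinates around the singular locus}

Near $f(W)$ choose a smooth field $\SV$ of $\ell$-planes approximating $(Tf)^\perp$, so that it is transverse to both $Tf$ and $TG$. Let $\Sigma$ be the union of the finitely many $\partial A_i$ that meet $D$, and put $S=f(\Sigma)$.

In the model of each of these wrinkles, consider the graph of $(u(\rho(p),x),0,\dots,0)$, with $u$ as in Lemma \ref{lem:model}(b). Near $S$ these graphs define a family of submanifolds $B \subset P \times Y$ with trivial normal bundle. It contains $S$ and is as nearly tangent to $Tf$ along $S$ as we wish, so we may take it transverse to $\SV$. The set $S$ is thin in $B$, being a finite union of hypersurfaces in each fibre.

Choose a tubular neighbourhood $E=B \times \R^\ell$, with coordinates $(b,v)$, whose fibres are tangent to $\SV$ along $B$. After shrinking $E$ around $S$ and changing $\SV$ slightly, we may assume that:
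\begin{itemize}
\item $\SV$ is tangent to the fibres everywhere in $E$.
\item $f(W) \cap E$ is closed in $E$.
\item $f^{-1}(E)$ lies in $U$ and contains no singular points other than $\Sigma$.
\end{itemize}
From now on we work over a fixed relatively compact neighbourhood of $S$ in $B$. Along $S$, the lift $G$ is a formal section of $E$ with zero part of order zero. Extend it to a compactly supported formal section $\sigma$ with $\sigma^0=0$. Apply Proposition \ref{prop:cells} to $\sigma$ and $S$, with a small constant $\delta$, to obtain $h$ and $Z$. In particular $|h|<\delta$.

\subsubsection{Pushing the singular locus out of the cells}

Lemma \ref{lem:push}, applied in each cell $Q$ of $Z$, gives a diffeomorphism $\phi$ of $B$ that moves points by less than $\delta$ and satisfies $\phi(S) \cap Z=\emptyset$. We extend it to $P \times Y$.

For $b \in B$, the shell $\{b\} \times \{1 \leq |v| \leq 2\}$ meets $f(W)$ only at smooth points, where $Tf$ is transverse to the fibre. The intersection is therefore finite. So some sphere in this shell misses $f(W)$, and so do the spheres of the same radius over nearby points. By compactness, if $\delta$ is small then every cell $Q$ has a radius $R_Q \in [1,2]$ such that $\overline{Q} \times \{|v|=R_Q\}$ misses $f(W)$.

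Let $\Psi$ be $\phi \times \id$ on each $Q \times \{|v| \leq R_Q\}$. Cut off the flow defining it across a thin adjacent shell that misses $f(W)$, and extend by the identity. Near every point of $f(W) \cap E$, the map $\Psi$ is either $\phi \times \id$ or the identity. Hence $T(\Psi \circ f)$ is still transverse to $\SV$. The image of $\Sigma$ is now $\phi(S) \times \{0\}$.

\subsubsection{Contracting the normal direction}

Let $\chi$ be a cut-off function, compactly supported in $\{|v|<2\delta\}$, that equals $1$ on $\{|v| \leq \delta\}$ over a neighbourhood of $\phi(S)$. Let $\Theta_T$ be the time-$T$ flow of the vertical vector field $\chi \cdot (h(b)-v)$. It preserves the fibres of $E$, and near $\phi(S) \times \{0\}$ it is given by
\[ \Theta_T(b,v) = \big(b,\ h(b)+e^{-T}(v-h(b))\big). \]
Put $f_1=\Theta_T \circ \Psi \circ f$. This is a wrinkled family with the same membranes as $f$, and $Tf_1$ is transverse to $\SV$. It is $C^0$-close to $f$ for $\delta$ small, whatever $T$ is. Along $\Sigma$ we have, in the vector bundle $J^r(E)$,
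\[ j^rf_1 = j^rh+e^{-T}\big(j^r(\Psi \circ f)-j^rh\big). \]
So, as $T \to \infty$, the jet $j^rf_1(w)$ tends to $j^rh(\phi(f(w)))$, uniformly in $w \in \Sigma$. Since $\phi(f(w)) \notin Z$, this limit is $\delta$-close to $\sigma(\phi(f(w)))$, which in turn is close to $\sigma(f(w))=G(w)$. Taking $\delta$ small and then $T$ large, we make $j^rf_1$ as close to $G$ along $\Sigma$ as we wish.

\subsubsection{The smooth part}

By the two adjustments of Subsection \ref{ssec:families}, $G$ is close to a lift $G_1$ of $f_1$ that equals $j^rf_1$ near $\Sigma$. We can take $G_1=G$ outside a compact subset of $f^{-1}(E)$, and $TG_1$ is still transverse to $\SV$. Then $G_1=j^rf_1$ outside a compact subset of $U$ that contains no singular points.

Let $W' \subset U$ be an open neighbourhood of this compact set, also free of singular points. Choose a tubular neighbourhood $E'$ of $f_1(W')$ whose fibres are tangent to $\SV$ along the zero section. Since $f_1$ is a topological embedding, we can take $E'$ to meet $f_1(W)$ only in the zero section. Now $G_1$ is a compactly supported formal section of $E'$. Replace $f_1|_{W'}$ by the wrinkled multi-section that Theorem \ref{thm:multi} provides. The result is the desired $f'$. \hfill$\Box$

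\subsection{Proof of Theorem \ref{thm:main}} \label{ssec:mainProof}

It remains to cut the homotopy into graphical steps. We let the time depend on the point of $W$, which takes care of $C$ and of non-compactness together.

\subsubsection{Subdividing the homotopy}

Give $W$ a complete metric. Let $\SU \subset P \times Y$ be a tubular neighbourhood of $W$, and extend $(F_s)$ to a homotopy of lifts of the inclusion of $\SU$. Write $\dist_v$ for the distance within the fibres of $J^r(Y,n) \to Y$.

Choose a continuous $\eta: W \to (0,\infty)$ so small that any map $\eta$-close to $\iota$ is a proper map into $\SU$, and such that the following holds. For every $s$, every $w$, and every $y$ within $\eta(w)$ of $w$, the fibre ball of radius $2\eta(w)$ around $F_s(y)$ is a normal ball, its points are graphical over one another, and they lie within $\varepsilon(w)/2$ of $F_s(w)$.

Since the homotopy is stationary on $C$, there is a continuous $s_\infty: W \to [0,1]$, supported away from a closed neighbourhood $C'$ of $C$, with $\dist(F_{s_\infty(w)}(w),F_1(w))<\varepsilon(w)/2$. Multiply $s_\infty$ by a partition of unity and divide each term into many equal parts. The partial sums are functions $0=s_0 \leq s_1 \leq \cdots$ converging to $s_\infty$, such that the sets $D_j=\supp(s_{j+1}-s_j)$ are compact, miss $C'$ and form a locally finite collection, and
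\[ \dist_v\big(F_{s_j(w)}(y),F_{s_{j+1}(w)}(y)\big)<\eta(w) \quad \text{for $y$ within $\eta(w)$ of $w$}. \]

\subsubsection{The induction}

Starting from $f_0=\iota$, we construct wrinkled families $f_j$ that equal $\iota$ on $C'$, whose membranes miss $C'$ and have diameter less than $1$, and that satisfy
\begin{equation} \label{eq:induction}
\dist(f_j(w),w)<\eta(w), \qquad \dist_v\big(j^rf_j(w),F_{s_j(w)}(f_j(w))\big)<\eta(w).
\end{equation}
Given $f_j$, let $\chi: W \to [0,1]$ equal $1$ on $D_j$ and be supported in the $1$-neighbourhood of $D_j$, away from $C'$. Let $G(w)$ be the point at fraction $\chi(w)$ along the fibre geodesic from $j^rf_j(w)$ to $F_{s_{j+1}(w)}(f_j(w))$.

This geodesic is shorter than $2\eta(w)$, so $G$ is graphical over $j^rf_j$. Moreover, $G(w)$ is within $\eta(w)$ of its endpoint: the two coincide on $D_j$, and elsewhere $s_{j+1}=s_j$. Apply Proposition \ref{prop:step} with $D=\supp\chi$ and with $U$ the $3$-neighbourhood of $D_j$ minus $C'$. As $U$ is relatively compact, a good enough approximation $f_{j+1}$ of $G$ satisfies \eqref{eq:induction} for $j+1$.

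\subsubsection{Conclusion}

The sets $U$ used in the successive steps form a locally finite collection. Hence the sequence $f_j$ is eventually constant on every compact set, and the membranes form a locally finite collection. The limit $f$ is injective and is proper as a map into $\SU$, so it is a topological embedding, and thus a wrinkled family. It equals $\iota$ on $C'$. By \eqref{eq:induction} and the choices of $\eta$ and $s_\infty$, it satisfies $\dist(j^rf,F_1)<\varepsilon$. \hfill$\Box$

\end{document}
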